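\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\SQ}{S_{\mathrm{Q}}}
\newcommand{\Ssep}{S_{\mathrm{sep}}}
\newcommand{\Sbi}{S_{\mathrm{bi}}}
\newcommand{\Sall}{S_{\mathrm{all}}}

\begin{document}
\title{On the superactivation of entanglement assistance\\ for classical multiple access channels}
\author{Claude}
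\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Entanglement between a sender and a receiver does not change the capacity of a classical channel. The same is true of a classical multiple access channel (MAC) whose senders are separately entangled with the receiver, although entanglement between the senders can help. In this study, we show that the receiver's share of an entangled state can nevertheless be essential. In the first part, we construct, for every integer $k\ge2$, a two-sender MAC that carries $17k+21$ bits per use without error when one sender shares Bell pairs with both the other sender and the receiver. In the second part, we prove that its sum capacity is exactly $16k+22$ bits without assistance, and that it remains exactly $16k+22$ bits under unlimited entanglement between the senders. The proof rests on an uncertainty relation for uncharacterized measurements that holds at every block length. In the third part, we show that entanglement with the receiver alone, and indeed every biseparable state, is also useless for this channel. Thus two forms of assistance that give no increase in sum capacity separately can together give an arbitrarily large one.
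\end{abstract}

\section{Introduction}
The capacity of a noisy channel, introduced by Shannon~\cite{shannon}, is the largest rate at which messages can be sent with vanishing error. It is natural to ask whether this rate grows when the parties share an entangled state in advance. For a classical channel with one sender and one receiver, Bennett \textit{et al.}~\cite{bsst} showed that it does not.

The situation changes for a multiple access channel (MAC), in which several senders address one receiver. Its unassisted capacity region was found by Ahlswede~\cite{ahlswede} and Liao~\cite{liao}. Building on work of Quek \& Shor~\cite{quek}, Leditzky \textit{et al.}~\cite{leditzky} constructed MACs from nonlocal games whose sum capacity increases when the senders are entangled with each other. Seshadri \textit{et al.}~\cite{seshadri} bounded the sum rates of such channels in terms of the winning probability of the game, and used these bounds to separate classical, quantum and no-signalling assistance. Pereg \textit{et al.}~\cite{pereg} gave inner and outer bounds for general MACs with entangled senders. In all of these results for MACs, the receiver holds no quantum system.

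What is known about the receiver's role points in two directions. On the one hand, the formula of Hsieh \textit{et al.}~\cite{hdw} implies that independent entanglement between each sender and the receiver does not enlarge the capacity region of a classical MAC. Fawzi \& Ferm\'e~\cite{fawzi} proved the same for independent no-signalling correlations. On the other hand, they showed that a no-signalling correlation among all three parties does help, and Yao \& Jafar~\cite{yaoNS} recently determined the resulting capacity region. Their scheme is not a quantum protocol. Yao \& Jafar~\cite{yaoCSIT} also found gains from entanglement with the receiver for channels whose state is known causally to the sender. For an ordinary MAC, with no state information and no feedback, it has to our knowledge remained open whether entanglement with the receiver can ever add to what entangled senders achieve on their own.

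The difficulty lies in the converse. One needs an upper bound that covers every block code with entangled senders, and yet fails once the receiver holds part of the state. The bounds of Ref.~\cite{seshadri} concern correlations applied to each channel use separately. The block-code bound of Ref.~\cite{fawzi} remains valid when the receiver is assisted.

We answer the question in a strong form. For each $k\ge2$ we construct a two-sender MAC whose sum capacity is exactly $16k+22$ bits with no assistance, with arbitrary entanglement between the senders, or with arbitrary entanglement between each sender and the receiver. When both kinds of entanglement are available, the sum capacity is exactly $17k+21$ bits (Thm.~\ref{thm:main}). Borrowing a term from Smith \& Yard~\cite{smithyard}, we call this superactivation. The gain is unbounded, the ratio tends to $17/16$, and any gain on these channels requires genuine tripartite entanglement.

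The channel rewards the senders for winning a version of the magic square game~\cite{mermin,peres}, but it also adds one of the second sender's answers to the output. Winning requires incompatible measurements, so this answer acts as noise that the first sender cannot cancel. A receiver with a quantum memory can learn the noise through entanglement swapping~\cite{swapping}. This mechanism is related to the uncertainty relation with quantum memory~\cite{berta}, and to the gain from entanglement for measurement channels~\cite{bsst,holevo}. Our converse is a quantitative form of Fine's observation that compatible measurements give local correlations~\cite{fine}. It builds a classical strategy by measuring and re-preparing, as in the theory of recovery maps~\cite{sbt}. Entropy bounds for games played in parallel also appear in device-independent cryptography~\cite{jms}. Here we need a bound with no additive loss, for questions that the players choose themselves.

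\subsection{Organization of the paper}
After the preliminaries in Sec.~\ref{sec:prelim}, the paper has three parts. The first (Sec.~\ref{sec:channel}) introduces the game, the channel, and the code that uses the receiver's entanglement. The second (Sec.~\ref{sec:converse}) determines the sum capacity with entangled senders. The third (Sec.~\ref{sec:separation}) treats the other ways of sharing entanglement and states the main theorem. The longer proofs are given in the appendices.

\section{Preliminaries}\label{sec:prelim}
Logarithms are in base $2$, and $[N]=\{1,\dots,N\}$. We identify a string $f\in\{0,1\}^N$ with its support, and write $|f|$ for its weight. The symbol $\ind[\cdot]$ denotes an indicator. We write $H$ and $I$ for entropy and mutual information, both classical and quantum. We use the chain rule, data processing and typical subspaces as in Ref.~\cite{wilde}.

\subsection{Quantum states and measurements}
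All quantum systems have finite but arbitrary dimension. A measurement is a family of positive semi-definite operators that sum to the identity $\id$. We write $\Phi=D^{-1/2}\sum_j\ket{j}\ket{j}$ for the maximally entangled state of two $D$-dimensional systems. It satisfies $(O\otimes O)\Phi=\Phi$ for every real orthogonal matrix $O$.

A bipartite state is \textit{separable} if it is a mixture of product states. A tripartite state is \textit{biseparable} if it is a mixture of states each of which is a product across some bipartition, where the bipartition may vary from term to term. Otherwise it is \textit{genuinely tripartite entangled}.

\subsection{Nonlocal games}
In a two-player nonlocal game, the players receive questions $x$ and $y$ and return answers $a$ and $b$ without communicating. They win if $(x,y,a,b)$ satisfies a fixed condition. A quantum strategy consists of a shared state and, for each player, one measurement per question. It is \textit{perfect} if it wins with certainty on every pair of questions.

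\subsection{Multiple access channels}
A two-sender MAC is a transition matrix $\NC(z|u,v)$ with finite alphabets, used without memory or feedback. Its unassisted sum capacity is~\cite{ahlswede,liao}
\begin{equation}\label{eq:S}
S(\NC)=\max_{p(u)p(v)}I(U,V;Z).
\end{equation}
The maximum over all joint input distributions is the relaxed sum capacity $C(\NC)$ of Ref.~\cite{seshadri}.

An assisted code of block length $n$ uses a state $\rho_{A_1A_2R}$. The messages $M_1\in\MC_1$ and $M_2\in\MC_2$ are uniform, and are independent of each other and of the state. We write $M=(M_1,M_2)$. The first sender measures $A_1$, with a measurement depending on $M_1$, and transmits the outcome $U^n$. The second sender obtains $V^n$ from $A_2$ and $M_2$ in the same way. The receiver estimates $M$ by a measurement on $R$ that depends on $Z^n$. If the average error probability is $\epsilon$, then Fano's inequality and data processing give
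\begin{equation}\label{eq:fano}
(1-\epsilon)\log\bigl(|\MC_1||\MC_2|\bigr)\le I(M;Z^nR)+1 .
\end{equation}

Given a class of states, the assisted sum capacity is the supremum of the sum rates achievable with vanishing error using states in that class. We write
\begin{itemize}
\item $\SQ(\NC)$ when only the senders are assisted, so that $R$ is trivial;
\item $\Ssep(\NC)$ when the senders' marginal $\rho_{A_1A_2}$ is separable, with no other restriction;
\item $\Sbi(\NC)$ when $\rho_{A_1A_2R}$ is biseparable;
\item $\Sall(\NC)$ when $\rho_{A_1A_2R}$ is arbitrary.
\end{itemize}
The second class includes independent entanglement between each sender and the receiver, as well as any number of GHZ states. Unlike the single-use quantity of the same name in Ref.~\cite{seshadri}, our $\SQ$ allows arbitrary block codes.

\section{A nonlocal games MAC with an entangled receiver}\label{sec:channel}
Fix an integer $k\ge2$, and set
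\[
\ell=4k+5,\qquad q=2^\ell .
\]
Let $\F$ be the field with $q$ elements.

\subsection{A magic square game over a finite field}
The questions of our game are $x,y\in\F$, and the answers are $a=(a_0,a_1)$ and $b=(b_0,b_1)$ in $\F^2$. The players win if
\begin{equation}\label{eq:game}
a_0+a_1y^2+b_0+b_1x^2=xy .
\end{equation}
The game resembles the finite-field CHSH game~\cite{bavarian}, but the two extra terms give it a perfect quantum strategy, as in the magic square game~\cite{mermin,peres}. For $\sigma=(\xi_1,\xi_2,\zeta_1,\zeta_2)\in\F^4$, define
\[
e(\sigma,y)=(\zeta_1+y^2\zeta_2,\ y^2\xi_1+\xi_2)\in\F^2 .
\]

\begin{proposition}\label{prop:game}
On a system of dimension $q^2$ there are projective measurements $\mathsf R_x$ and $\mathsf C_y$ with outcomes in $\F^2$, and on two such systems there is a Bell measurement with outcomes in $\F^4$, such that the following hold.
\begin{enumerate}
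\item Measuring $\mathsf R_x$ and $\mathsf C_y$ on the two halves of $\Phi$ gives a perfect strategy.
\item Suppose that one half of each of two copies of $\Phi$ enters the Bell measurement, with outcome $\sigma$. If both remaining halves are measured with $\mathsf C_y$, then the outcomes $b,b'$ satisfy $b'=b+e(\sigma,y)$.
\end{enumerate}
Moreover, the game has the following property.
\begin{enumerate}\setcounter{enumi}{2}
\item Let $y^1,y^2,y^3\in\F$ be distinct and let $b^1,b^2,b^3\in\F^2$. There are at most two questions $x$ for which some answer $a$ wins against all three pairs $(y^j,b^j)$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:game}.
\end{proof}

\subsection{Construction of the channel}
In each channel use, the senders submit answers to $q$ copies of the game, indexed by $s\in\F$, all with the same questions $x$ and $y$. The copy $s=x$ is not tested. Instead, the second sender's answer to it is added to the output. Each sender also has a flag that declares whether they are playing.

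\begin{definition}[The channel $\NC_k$]\label{def:channel}
The inputs are
\[
u=\bigl(x,f,(a^s)_{s\in\F},\sigma,w,o\bigr),\qquad v=\bigl(y,g,(b^s)_{s\in\F}\bigr).
\]
Here $x,y\in\F$ are questions, $f,g\in\F_2$ are flags, $a^s,b^s\in\F^2$ are answers, and $\sigma\in\F^4$. The symbols $w\in\F^2\times\F_2$ and $o\in\{0,1\}^k$ carry data. We say that $(u,v)$ \textit{passes} if $f=g=1$ and $(x,y,a^s,b^s)$ satisfies Eq.~\eqref{eq:game} for every $s\ne x$. The output is $Z=(x,y,T,O)$, where
\begin{equation}\label{eq:T}
T=w+\bigl(b^x+e(\sigma,y),\ g\bigr)\in\F^2\times\F_2,
\end{equation}
and $O\in\{0,1\}^k$ is generated as follows.
\begin{itemize}
\item If $(u,v)$ passes, then $O=o$.
\item If $f=g=0$, then $O$ consists of the first bit of $o$ followed by $k-1$ uniformly random bits.
\item In all other cases, $O$ is uniformly random.
\end{itemize}
\end{definition}

The output has $4\ell+1+k=17k+21$ bits. Without assistance, the senders can set the flags, the answers and $\sigma$ to zero. The receiver then reads off $x$, $y$, $w$ and one bit of $o$, so that
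\begin{equation}\label{eq:classical}
S(\NC_k)\ge4\ell+2=16k+22 .
\end{equation}

\subsection{Coding with an entangled receiver}
\begin{proposition}\label{prop:achieve}
We have $\Sall(\NC_k)=C(\NC_k)=17k+21$. This rate is achieved with zero error in a single channel use, with Bell pairs shared between the senders and between the first sender and the receiver.
\end{proposition}
\begin{proof}
The senders share one copy of $\Phi$ for each $s\in\F$, and the first sender shares one more copy with the receiver. Each copy consists of $2\ell$ Bell pairs. The messages are $(x,w,o)$ and $y$, and both flags are set to $1$.

The second sender measures $\mathsf C_y$ on every copy $s$ to obtain $b^s$. The first sender measures $\mathsf R_x$ on every copy $s\ne x$ to obtain $a^s$, and sets $a^x=0$. She obtains $\sigma$ by a Bell measurement on her half of copy $x$ and her half of the state shared with the receiver.

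By Prop.~\ref{prop:game}(1) the inputs pass, so the receiver learns $x$, $y$ and $o$. The receiver then measures $\mathsf C_y$ and obtains $b'$. By Prop.~\ref{prop:game}(2) we have $T=w+(b',1)$, which determines $w$. Hence $17k+21$ bits are sent without error.

Conversely, $M$ is independent of $R$ and $Z^n$ is classical. Therefore $I(M;Z^nR)=I(M;Z^n|R)\le H(Z^n)\le(17k+21)n$, and Eq.~\eqref{eq:fano} applies. Finally, uniform $x,y,w,o$ together with passing answers make $Z$ a uniformly distributed function of the inputs, which gives the value of $C(\NC_k)$.
\end{proof}

\section{Bounding the sum capacity with entangled senders}\label{sec:converse}
Throughout this section, fix a code for $\NC_k$ of block length $n$ in which only the senders share a state. We assume nothing about the measurements. In particular, the questions and flags may be measurement outcomes, rather than functions of the messages.

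Let $X,Y\in\F^n$ be the question strings, and let $\Lambda=(M_1,U^n)$ be the first sender's classical record. Let $K$ be the part of the second sender's input that enters Eq.~\eqref{eq:T} as noise,
\[
K_i=\bigl(b_i^{X_i},g_i\bigr),\qquad i\in[n].
\]
For input strings with flag strings $f$ and $g$, let $\Gamma$ be the set of channel uses that pass, and define the \textit{score}
\begin{equation}\label{eq:score}
\Omega=k|\Gamma|-\tfrac12\bigl(|f|+|g|\bigr).
\end{equation}
We compare the expected score with the non-negative quantities
\begin{align*}
h&=H(K|M_2,\Lambda,Y), & \beta&=2\ell n-I(M;X,Y), & \eta&=H(X|M_1,Y),\\
d_1&=\ell n-I(M_1;X), & d_2&=\ell n-I(M_2;Y|\Lambda).
\end{align*}
Here $h$ is the noise that the first sender cannot predict. The other four quantities measure how far the questions are from being uniform and determined by the messages.

The argument has three steps. We first express the rate as the score minus the losses $\beta$ and $h$. We then bound the score of classical strategies. Finally, we show that a quantum strategy with small losses gives rise to a classical strategy with a large score.

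\subsection*{Step 1: Bounding the rate in terms of the score}
\begin{proposition}\label{prop:rate}
We have
\begin{equation}\label{eq:rate}
I(M;Z^n)\le(4\ell+2)n+\E\,\Omega-\beta-h .
\end{equation}
Moreover, $\eta+d_2\le\beta$ and $d_1\le\beta$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:converse}.
\end{proof}

\subsection*{Step 2: Bounding the score of classical strategies}
Consider $N$ channel uses, and fix a string $x\in\F^N$ that selects one copy of the game in each use. Let $u'$ be an input string of the first sender, with questions $x'$, flags $f'$ and answers $(a'_i)^s$. Let $y\in\F^N$, and let $c=(b_i,g_i)_{i\in[N]}\in(\F^2\times\F_2)^N$. Define $\Gamma_x$ to be the set of $i\in[N]$ such that $f'_i=g_i=1$ and
\[
x'_i=x_i\quad\text{or}\quad\bigl(x'_i,y_i,(a'_i)^{x_i},b_i\bigr)\text{ satisfies Eq.~\eqref{eq:game}}.
\]
The corresponding \textit{relaxed score} is
\[
\Omega_x(u',y,c)=k|\Gamma_x|-\tfrac12\bigl(|f'|+|g|\bigr).
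\]
For an input string $v$ of the second sender, write $y(v)$ for its questions and $c(x,v)=(b_i^{x_i},g_i)_{i\in[N]}$. A use that passes wins every copy $s\ne x'_i$. Consequently,
\begin{equation}\label{eq:relax}
\Omega(u',v)\le\Omega_x\bigl(u',y(v),c(x,v)\bigr)\qquad\text{for every }x\in\F^N .
\end{equation}

\begin{proposition}\label{prop:classical}
Let $\mu$ be a measure on the strings $u'$ with total mass at most $1$, which gives mass at most $\Delta q^{-N}$ to each question string $x'$. Let $(y,c)$ be a random pair with $y$ uniform on $\F^N$. Then, for every $x\in\F^N$,
\[
\sum_{u'}\mu(u')\ \E_{y,c}\,2^{\frac43\Omega_x(u',y,c)}\le\Delta^{1/3}.
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:converse}.
\end{proof}

The right-hand side contains no factor that grows with $N$. This is the purpose of the flags, and it is why the sum capacity can be determined exactly.

\subsection*{Step 3: An uncertainty relation for block codes}
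Suppose that $h$, $\eta$, $d_1$ and $d_2$ are small. Then $\Lambda$ nearly determines the second sender's answers on the copies selected by $X$, whatever his message is. We can therefore use $\Lambda$ as a hidden variable. The second player reads his answers from it, and the first player applies her measurement for a fresh message to a state prepared from it. The next result makes this precise.

\begin{proposition}\label{prop:uncertainty}
Every code in which only the senders share a state satisfies
\begin{equation}\label{eq:uncertainty}
\tfrac43\,\E\,\Omega\le h+\eta+d_2+\tfrac13d_1 .
\end{equation}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:converse}.
\end{proof}

\subsection*{The sum capacity with entangled senders}
The three steps combine as follows.

\begin{theorem}\label{thm:senders}
Every code for $\NC_k$ in which only the senders share a state satisfies $I(M;Z^n)\le(16k+22)n$. Consequently, $\SQ(\NC_k)=S(\NC_k)=16k+22$.
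\end{theorem}
\begin{proof}
By Prop.~\ref{prop:uncertainty} and the last assertion of Prop.~\ref{prop:rate},
\[
\E\,\Omega\le\tfrac34\bigl(h+\beta+\tfrac13\beta\bigr)\le h+\beta .
\]
Substituting this in Eq.~\eqref{eq:rate} gives $I(M;Z^n)\le(4\ell+2)n=(16k+22)n$. The capacities follow from Eq.~\eqref{eq:fano} and Eq.~\eqref{eq:classical}.
\end{proof}

The code of Prop.~\ref{prop:achieve} also obeys Eq.~\eqref{eq:uncertainty} if the receiver's system is discarded. What changes with an entangled receiver is Eq.~\eqref{eq:rate}, because the receiver can learn the noise and $h$ is no longer a loss.

\section{Separation between sum capacities with different patterns of entanglement}\label{sec:separation}
We next show that entanglement with the receiver is of no use unless the senders are also entangled with each other. This holds for every MAC. For the sum capacity, it extends the known result for independent sender--receiver states~\cite{hdw,fawzi}.

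\begin{proposition}\label{prop:separable}
Let $\NC$ be any two-sender MAC. Every code for which $\rho_{A_1A_2}$ is separable satisfies $I(M;Z^nR)\le nS(\NC)$. Consequently, $\Ssep(\NC)=S(\NC)$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:separable}.
\end{proof}

\begin{theorem}\label{thm:main}
For every integer $k\ge2$, the classical two-sender MAC $\NC_k$ satisfies
\[
S(\NC_k)=\SQ(\NC_k)=\Ssep(\NC_k)=\Sbi(\NC_k)=16k+22,
\qquad
\Sall(\NC_k)=17k+21 .
\]
In particular, every sum rate above $S(\NC_k)$ requires genuine tripartite entanglement.
\end{theorem}
\begin{proof}
By Thm.~\ref{thm:senders}, Prop.~\ref{prop:separable} and Prop.~\ref{prop:achieve}, it remains to show that $\Sbi(\NC_k)\le16k+22$. The error probability of a code is linear in the shared state. We may therefore replace a biseparable state by one of its product terms without increasing the error.

If this term is a product across $A_1A_2|R$, then $R$ is independent of $(M,Z^n)$, and Thm.~\ref{thm:senders} applies. If it is a product across $A_1|A_2R$ or $A_2|A_1R$, then $\rho_{A_1A_2}$ is a product state, and Prop.~\ref{prop:separable} applies. In each case $I(M;Z^nR)\le(16k+22)n$, and Eq.~\eqref{eq:fano} completes the proof.
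\end{proof}

The state used in Prop.~\ref{prop:achieve} is the tensor product of a state of the two senders and a state of the first sender and the receiver. By Thm.~\ref{thm:main}, each factor leaves the sum capacity unchanged, however many copies are supplied. Together they add $k-1$ bits per channel use, and they close the entire gap between the sum capacity and the relaxed sum capacity.

\section{Conclusion and future directions of research}
We showed that entanglement with the receiver can increase the sum capacity of a classical MAC beyond what entangled senders achieve. For the channels $\NC_k$, we determined the sum capacity exactly under each of the patterns of entanglement considered. The model with entangled senders is therefore not the most general quantum-assisted model, even though every input and output of the channel is classical.

Several questions remain. We have not determined the largest possible ratio $\Sall/\SQ$ for two senders. Our examples show that its supremum is at least $17/16$. It is at most $2$, because even no-signalling assistance to all parties at most doubles the sum capacity of a two-sender MAC~\cite{yaoUnlock,yaoNS}. Our equalities concern the sum capacity, and we make no claim about the rest of the capacity region of $\NC_k$. Finally, the input alphabets of $\NC_k$ are very large. It would be interesting to know whether the receiver's entanglement also helps on small or physically motivated channels, such as the binary adder channel or the Gaussian MAC.

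\begin{thebibliography}{99}
\bibitem{shannon} C.~E. Shannon, ``A mathematical theory of communication,'' \textit{Bell Syst. Tech. J.} 27, 379 (1948).
\bibitem{bsst} C.~H. Bennett, P.~W. Shor, J.~A. Smolin, and A.~V. Thapliyal, ``Entanglement-assisted classical capacity of noisy quantum channels,'' \textit{Phys. Rev. Lett.} 83, 3081 (1999).
\bibitem{ahlswede} R. Ahlswede, ``Multi-way communication channels,'' \textit{Proc. 2nd Int. Symp. Inf. Theory}, 23 (1973).
\bibitem{liao} H. Liao, \textit{Multiple access channels}, PhD thesis, University of Hawaii (1972).
\bibitem{quek} Y. Quek and P.~W. Shor, ``Quantum and superquantum enhancements to two-sender, two-receiver channels,'' \textit{Phys. Rev. A} 95, 052329 (2017).
\bibitem{leditzky} F. Leditzky, M.~A. Alhejji, J. Levin, and G. Smith, ``Playing games with multiple access channels,'' \textit{Nat. Commun.} 11, 1497 (2020).
\bibitem{seshadri} A. Seshadri, F. Leditzky, V. Siddhu, and G. Smith, ``On the separation of correlation-assisted sum capacities of multiple access channels,'' arXiv:2205.13538.
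\bibitem{pereg} U. Pereg, C. Deppe, and H. Boche, ``The multiple-access channel with entangled transmitters,'' arXiv:2303.10456.
\bibitem{hdw} M.-H. Hsieh, I. Devetak, and A. Winter, ``Entanglement-assisted capacity of quantum multiple-access channels,'' \textit{IEEE Trans. Inf. Theory} 54, 3078 (2008).
\bibitem{fawzi} O. Fawzi and P. Ferm\'e, ``Multiple-access channel coding with non-signaling correlations,'' arXiv:2206.10968.
\bibitem{yaoNS} Y. Yao and S.~A. Jafar, ``The capacity region of the multiple access channel with non-signaling assistance,'' arXiv:2608.13860.
\bibitem{yaoCSIT} Y. Yao and S.~A. Jafar, ``Quantum entanglement assistance improves the capacity and activates the zero-error capacity of classical channels with causal CSIT,'' arXiv:2603.20416.
\bibitem{smithyard} G. Smith and J. Yard, ``Quantum communication with zero-capacity channels,'' \textit{Science} 321, 1812 (2008).
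\bibitem{mermin} N.~D. Mermin, ``Simple unified form for the major no-hidden-variables theorems,'' \textit{Phys. Rev. Lett.} 65, 3373 (1990).
\bibitem{peres} A. Peres, ``Incompatible results of quantum measurements,'' \textit{Phys. Lett. A} 151, 107 (1990).
\bibitem{swapping} M. \.Zukowski, A. Zeilinger, M.~A. Horne, and A.~K. Ekert, ``\,`Event-ready-detectors' Bell experiment via entanglement swapping,'' \textit{Phys. Rev. Lett.} 71, 4287 (1993).
\bibitem{berta} M. Berta, M. Christandl, R. Colbeck, J.~M. Renes, and R. Renner, ``The uncertainty principle in the presence of quantum memory,'' \textit{Nat. Phys.} 6, 659 (2010).
\bibitem{holevo} A.~S. Holevo, ``Information capacity of a quantum observable,'' \textit{Probl. Inf. Transm.} 48, 1 (2012).
\bibitem{fine} A. Fine, ``Hidden variables, joint probability, and the Bell inequalities,'' \textit{Phys. Rev. Lett.} 48, 291 (1982).
\bibitem{sbt} D. Sutter, M. Berta, and M. Tomamichel, ``Multivariate trace inequalities,'' \textit{Commun. Math. Phys.} 352, 37 (2017).
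\bibitem{jms} R. Jain, C.~A. Miller, and Y. Shi, ``Parallel device-independent quantum key distribution,'' \textit{IEEE Trans. Inf. Theory} 66, 5567 (2020).
\bibitem{wilde} M.~M. Wilde, \textit{Quantum Information Theory}, 2nd ed., Cambridge University Press (2017).
\bibitem{bavarian} M. Bavarian and P.~W. Shor, ``Information causality, Szemer\'edi--Trotter and algebraic variants of CHSH,'' \textit{Proc. ITCS}, 123 (2015).
\bibitem{yaoUnlock} Y. Yao and S.~A. Jafar, ``Unlocking exponential and unbounded robust gains in Shannon capacity of classical multiple access channels with causal CSIT via quantum entanglement assistance,'' arXiv:2606.05412.
\bibitem{kst} T. K\H{o}v\'ari, V.~T. S\'os, and P. Tur\'an, ``On a problem of K. Zarankiewicz,'' \textit{Colloq. Math.} 3, 50 (1954).
\end{thebibliography}

\appendix
\section{Properties of the magic square game over a finite field}\label{app:game}
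\begin{proof}[\textbf{Proof of Proposition~\ref{prop:game}}]
Let $\chi(t)=(-1)^{\operatorname{tr}t}$, where $\operatorname{tr}\colon\F\to\F_2$ is the field trace. Then $\chi(t^2)=\chi(t)$, and $\chi(t\alpha)=1$ for all $t$ only if $\alpha=0$. On the space with basis $\{\ket{j}:j\in\F^2\}$, define the Weyl operators
\[
W(\xi,\zeta)\ket{j}=\chi(\zeta\cdot j)\ket{j+\xi},\qquad \xi,\zeta\in\F^2 .
\]
They are real orthogonal matrices, they are orthogonal to each other in the trace inner product, and
\begin{equation}\label{eq:weyl}
W(\xi,\zeta)W(\xi',\zeta')=\chi(\zeta\cdot\xi')\,W(\xi+\xi',\zeta+\zeta').
\end{equation}
For $\alpha,\gamma\in\F$, set
\[
R_x(\alpha,\gamma)=\chi(x^2\alpha\gamma)\,W\bigl((\alpha,\gamma),(x^2\gamma,x^2\alpha)\bigr),
\qquad
C_y(\alpha,\gamma)=W\bigl((\alpha,y^2\alpha),(y^2\gamma,\gamma)\bigr).
\]
Both are representations of the additive group $\F^2$. Indeed, for $R_x$ the phase in Eq.~\eqref{eq:weyl} is $\chi(x^2(\gamma\alpha'+\alpha\gamma'))$, which combines with the two prefactors to give $\chi(x^2(\alpha+\alpha')(\gamma+\gamma'))$. For $C_y$ the phase is $\chi(2y^2\gamma\alpha')=1$.

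Let $\mathsf R_x$ be the measurement whose outcome $a$ corresponds to the joint eigenspace on which $R_x(\alpha,\gamma)=\chi(a_0\alpha+a_1\gamma)$ for all $\alpha,\gamma$. Define $\mathsf C_y$ from $C_y$ in the same way. The Bell measurement is the measurement in the orthonormal basis $(W(\sigma)\otimes\id)\Phi$, with $\sigma=(\xi,\zeta)\in\F^4$.

1) For every $t\in\F$, the definitions give
\[
R_x(t,ty^2)=\chi(t^2x^2y^2)\,C_y(t,tx^2)=\chi(txy)\,C_y(t,tx^2).
\]
Hence $\Phi$ is an eigenvector of $R_x(t,ty^2)\otimes C_y(t,tx^2)$ with eigenvalue $\chi(txy)$. Any outcomes $a,b$ of positive probability must therefore satisfy $\chi(t(a_0+a_1y^2+b_0+b_1x^2))=\chi(txy)$ for all $t$. This is Eq.~\eqref{eq:game}.

2) Since $W(\sigma)$ is real, the outcome $\sigma$ leaves the two remaining halves in the state $(W(\sigma)\otimes\id)\Phi$. By Eq.~\eqref{eq:weyl},
\[
C_y(\alpha,\gamma)W(\sigma)=\chi\bigl(\alpha(\zeta_1+y^2\zeta_2)+\gamma(y^2\xi_1+\xi_2)\bigr)\,W(\sigma)C_y(\alpha,\gamma).
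\]
So this state is an eigenvector of $C_y(\alpha,\gamma)\otimes C_y(\alpha,\gamma)$ with eigenvalue $\chi((\alpha,\gamma)\cdot e(\sigma,y))$. As $\alpha,\gamma$ are arbitrary, we get $b+b'=e(\sigma,y)$.

3) The Vandermonde matrix of $y^1,y^2,y^3$ is invertible. We can thus choose $\nu_1,\nu_2,\nu_3\in\F$ with $\sum_j\nu_j=0$, $\sum_j\nu_jy^j=1$ and $\sum_j\nu_j(y^j)^2=0$. Multiplying the three winning conditions by $\nu_j$ and adding them eliminates $a$, and leaves
\[
\sum_j\nu_jb^j_0+x^2\sum_j\nu_jb^j_1=x .
\]
This is a nontrivial polynomial equation in $x$ of degree at most two, so it has at most two solutions.
\end{proof}

\section{Bounding the sum capacity with entangled senders}\label{app:converse}
We repeatedly use the no-signalling property of a code: $\Lambda$ is independent of $M_2$, and $(M_2,V^n)$ is independent of $M_1$.

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:rate}}]
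By the chain rule,
\[
I(M;Z^n)=I(M;X,Y)+I(M;T^n|X,Y)+I(M;O^n|X,Y,T^n).
\]
The first term equals $2\ell n-\beta$. For the second, note that $M_1$ and $X$ are functions of $\Lambda$. Given $\Lambda$ and $Y$, the strings $T^n$ and $K$ determine each other by Eq.~\eqref{eq:T}. Therefore
\[
I(M;T^n|X,Y)\le(2\ell+1)n-H(T^n|M_2,\Lambda,Y)=(2\ell+1)n-h .
\]
For the third term, let $n_0$ be the number of uses with $f_i=g_i=0$. Then $n_0\le n-\frac12(|f|+|g|)$, and
\[
I(M;O^n|X,Y,T^n)\le kn-H(O^n|U^n,V^n)=k\,\E|\Gamma|+\E\,n_0\le n+\E\,\Omega .
\]
Adding the three bounds gives Eq.~\eqref{eq:rate}.

Next, no-signalling gives $I(M_1;Y)=0$ and $I(M_2;X|M_1)=0$. Hence
\[
I(M;X,Y)=I(M_1;X|Y)+I(M_2;Y|M_1,X).
\]
The first term is at most $\ell n-\eta$. Since $M_2$ is independent of $\Lambda$, the second term satisfies
\[
I(M_2;Y|M_1,X)=I(M_2;Y,M_1,X)\le I(M_2;Y,\Lambda)=\ell n-d_2 .
\]
Thus $\eta+d_2\le\beta$. Finally, $I(M;X,Y)\le I(M;X)+\ell n=I(M_1;X)+\ell n$, which is $d_1\le\beta$.
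\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:classical}}]
We use a weighted form of the counting argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{kst}. Put $\theta=2^{-2/3}$ and $t=2^{4k/3}$. Then
\begin{equation}\label{eq:expand}
2^{\frac43\Omega_x}=\theta^{|f'|+|g|}\,t^{|\Gamma_x|}\le\theta^{|f'|+|g|}\sum_{J\subseteq\Gamma_x}t^{|J|}.
\end{equation}
For $J\subseteq[N]$, define
\begin{gather*}
\varphi_J(u')=\E_{y,c}\bigl[\theta^{|g|}\,\ind[J\subseteq\Gamma_x]\bigr],\\
p_1(J)=\sum_{u'}\mu(u')\,\theta^{|f'|}\,\ind[J\subseteq f'],\qquad
p_2(J)=\E\bigl[\theta^{|g|}\,\ind[J\subseteq g]\bigr].
\end{gather*}
The function $\varphi_J$ vanishes unless $J\subseteq f'$. By H\"older's inequality and $\theta^{3/2}\le\theta$,
\begin{equation}\label{eq:holder}
\sum_{u'}\mu(u')\,\theta^{|f'|}\varphi_J(u')\le p_1(J)^{2/3}\Bigl(\sum_{u'}\mu(u')\,\varphi_J(u')^3\Bigr)^{1/3}.
\end{equation}

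We expand the cube using three independent copies $(y^j,c^j)$ of $(y,c)$. Fix these copies, and suppose that $J\subseteq\Gamma_x(u',y^j,c^j)$ for $j=1,2,3$. Let $i\in J$ be a position at which $y^1_i,y^2_i,y^3_i$ are distinct. By Prop.~\ref{prop:game}(3), the question $x'_i$ is either $x_i$ or one of at most two values determined by the copies. The strings $u'$ with this property therefore have total mass at most
\[
\Delta\prod_{i\in J}\Bigl(\frac3q+\ind\bigl[y^1_i,y^2_i,y^3_i\text{ are not distinct}\bigr]\Bigr).
\]
For fixed $(y^1,c^1)$, the average of this product over $y^2$ and $y^3$ is at most $(6/q)^{|J|}$. We keep the factor $\theta^{|g|}\ind[J\subseteq g]$ for the first copy, and bound it by $1$ for the other two. This gives
\begin{equation}\label{eq:cube}
\sum_{u'}\mu(u')\,\varphi_J(u')^3\le\Delta\,p_2(J)\,(6/q)^{|J|}.
\end{equation}

Let $\varepsilon=t(6/q)^{1/3}$, which equals $(3/16)^{1/3}$ because $q=2^{4k+5}$. By Eqs.~\eqref{eq:expand}--\eqref{eq:cube} and H\"older's inequality, the quantity to be bounded is at most
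\[
\Delta^{1/3}\sum_J\varepsilon^{|J|}p_1(J)^{2/3}p_2(J)^{1/3}
\le\Delta^{1/3}\Bigl(\sum_J\varepsilon^{|J|}p_1(J)\Bigr)^{2/3}\Bigl(\sum_J\varepsilon^{|J|}p_2(J)\Bigr)^{1/3}.
\]
The last two sums equal $\sum_{u'}\mu(u')(\theta(1+\varepsilon))^{|f'|}$ and $\E\,(\theta(1+\varepsilon))^{|g|}$. Since $\varepsilon<0.58$ and $1.58^3<4$, we have $\theta(1+\varepsilon)<1$. Both sums are therefore at most $1$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:uncertainty}}]
By giving a purifying system to the first sender, we may assume that the shared state is a pure state $\psi$. By Naimark's theorem, we may assume that the second sender's measurements are projective. Neither change affects the joint distribution of the messages and the inputs.

Fix $\delta>0$, run the code $r$ times independently, and put $N=rn$. Entropic quantities and $\overline\Omega=\E\,\Omega$ will refer to a single run. Lower-case variables, the message sets and the probability distribution $p$ will refer to all $r$ runs together. We write $\lambda=(m_1,u)$, and let $x(\lambda)$ be its question string.

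\medskip\noindent\underline{Typical sets.}
Define
\begin{align*}
\mathcal A(m_1,y)&=\bigl\{x:\ p(x|m_1,y)\ge2^{-r(\eta+\delta)}\bigr\},\\
\mathcal B(m_1)&=\bigl\{x:\ p(x|m_1)\ge2^{r(I(M_1;X)-\delta)}p(x)>0\bigr\},\\
\mathcal L(\lambda,m_2)&=\bigl\{(y,c):\ p(y,c|\lambda,m_2)\ge2^{-r(H(Y,K|\Lambda,M_2)+\delta)},\ \ p(y|\lambda)\le2^{-r(H(Y|\Lambda)-\delta)}\bigr\}.
\end{align*}
Here $c$ denotes a value of the noise string, and a set is empty if its argument has probability zero. We need three estimates. First,
\begin{equation}\label{eq:A}
|\mathcal A(m_1,y)|\le2^{r(\eta+\delta)}.
\end{equation}
Second, $p(x)$ is the average of $p(x|m_1)$ over $m_1$. Hence, for every $x$ and a uniform message $m_1$,
\begin{equation}\label{eq:B}
\Pr_{m_1}\bigl[x\in\mathcal B(m_1)\bigr]\le2^{-r(I(M_1;X)-\delta)}=2^{r(d_1+\delta)}q^{-N}.
\end{equation}
Third, by no-signalling, $p(y,c|\lambda)$ is the average of $p(y,c|\lambda,m_2)$ over a uniform $m_2$. Also, $H(Y,K|\Lambda,M_2)-H(Y|\Lambda)=h+d_2-\ell n$. The two conditions defining $\mathcal L$ therefore give
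\begin{equation}\label{eq:L}
\Pr_{m_2}\bigl[(y,c)\in\mathcal L(\lambda,m_2)\bigr]\le2^{r(h+d_2+2\delta)}\,q^{-N}\,p(c|\lambda,y).
\end{equation}
If $p(\lambda,y)=0$, the left-hand side vanishes, and we let $p(c|\lambda,y)$ be an arbitrary distribution.

Write $x=x(\lambda)$ and $y=y(v)$. By the law of large numbers, each of the events
\begin{align*}
\mathcal E_1&:\quad x\in\mathcal A(m_1,y)\ \text{ and }\ (y,c(x,v))\in\mathcal L(\lambda,m_2),\\
\mathcal E_2&:\quad x\in\mathcal B(m_1)\ \text{ and }\ \Omega(u,v)\ge r(\overline\Omega-\delta)
\end{align*}
has probability tending to $1$ as $r\to\infty$.

\medskip\noindent\underline{Flattening the state.}
Let $\Pi$ be the $\delta$-typical projector of the first sender's marginal of $\psi^{\otimes r}$, and let $D$ be its rank. Let $\phi$ be the normalization of $(\Pi\otimes\id)\psi^{\otimes r}$. Then $\|\phi-\psi^{\otimes r}\|\to0$. The eigenvalues selected by $\Pi$ differ by a factor of at most $2^{2r\delta}$, so the first sender's marginal $\tau$ of $\phi$ satisfies
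\begin{equation}\label{eq:flat}
\tau\le2^{2r\delta}\,\Pi/D .
\end{equation}
We now restrict the first sender's space to the range of $\Pi$. For $\lambda=(m_1,u)$, let $G_\lambda$ be her measurement operator for message $m_1$ and outcome $u$, compressed to this range. For each $m_1$ these operators form a measurement. Let $F^{m_2}_v$ be the second sender's projectors. If these measurements are applied to $\phi$, the events $\mathcal E_1$ and $\mathcal E_2$ still have probability tending to $1$.

\medskip\noindent\underline{Comparing two messages of the first sender.}
Let $m_1,m_1',m_2$ be independent uniform messages. In what follows, $\lambda=(m_1,u)$ and $\lambda'=(m_1',u')$, and $\E$ is the average over the three messages. Abbreviating $F_v=F_v^{m_2}$, define
\[
L=\sum_vL_v\otimes F_v,\quad L_v=\sum_{u:\ \mathcal E_1\text{ holds}}G_\lambda,
\qquad\quad
P=\sum_vP_v\otimes F_v,\quad P_v=\sum_{u':\ \mathcal E_2\text{ holds}}G_{\lambda'},
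\]
where $\mathcal E_1$ is evaluated at $(\lambda,m_2,v)$ and $\mathcal E_2$ at $(\lambda',v)$. Both $L$ and $P$ lie between $0$ and $\id$, and both $\E\bra\phi L\ket\phi$ and $\E\bra\phi P\ket\phi$ tend to $1$. Furthermore,
\[
\bigl|1-\bra\phi PL\ket\phi\bigr|\le\|(\id-P)\phi\|+\|(\id-L)\phi\|
\le\sqrt{1-\bra\phi P\ket\phi}+\sqrt{1-\bra\phi L\ket\phi}.
\]
Consequently, for all large $r$,
\begin{equation}\label{eq:overlap}
\E\,\bigl|\bra\phi PL\ket\phi\bigr|^2\ge\tfrac12 .
\end{equation}

We now bound this overlap from above, for fixed messages. Let $\tau_v=\tr_{A_2}[(\id\otimes F_v)\ket\phi\bra\phi]$, so that $\tau_v\ge0$ and $\sum_v\tau_v=\tau$. Define
\begin{align*}
L_{x,y,c}&=\sum_uG_\lambda\ \ind\bigl[x(\lambda)=x,\ (y,c)\in\mathcal L(\lambda,m_2)\bigr],\\
E_{x,y,c}&=\sum_{u'}G_{\lambda'}\ \ind\bigl[x(\lambda')\in\mathcal B(m_1'),\ \Omega_x(u',y,c)\ge r(\overline\Omega-\delta)\bigr].
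\end{align*}
In the sums over $v$ below, $y$ stands for $y(v)$ and $c$ for $c(x,v)$. With this convention, $L_v=\sum_{x\in\mathcal A(m_1,y)}L_{x,y,c}$. By Eq.~\eqref{eq:relax}, we also have $P_v^2\le P_v\le E_{x,y,c}$ for every $x$. Since the $F_v$ are orthogonal projectors,
\[
\bra\phi PL\ket\phi=\sum_v\ \sum_{x\in\mathcal A(m_1,y)}\tr\bigl[\tau_vP_vL_{x,y,c}\bigr].
\]
Each term is the Hilbert--Schmidt inner product of $\tau_v^{1/2}$ and $P_vL_{x,y,c}\tau_v^{1/2}$. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:A} give
\begin{align*}
\bigl|\bra\phi PL\ket\phi\bigr|^2
&\le\Bigl(\sum_v|\mathcal A(m_1,y)|\,\tr\tau_v\Bigr)\sum_v\sum_{x\in\mathcal A(m_1,y)}\tr\bigl[\tau_vL_{x,y,c}P_v^2L_{x,y,c}\bigr]\\
&\le2^{r(\eta+\delta)}\sum_x\sum_v\tr\bigl[\tau_vL_{x,y,c}E_{x,y,c}L_{x,y,c}\bigr].
\end{align*}
For each $x$, group the strings $v$ by the value of $(y,c)$. The sum of $\tau_v$ over each group is at most $\tau$. Using Eq.~\eqref{eq:flat} and $L_{x,y,c}^2\le L_{x,y,c}$, we obtain
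\begin{equation}\label{eq:CS}
\bigl|\bra\phi PL\ket\phi\bigr|^2\le2^{r(\eta+3\delta)}\sum_{x,y,c}\frac1D\tr\bigl[L_{x,y,c}E_{x,y,c}\bigr].
\end{equation}

\medskip\noindent\underline{The classical strategy.}
Define
\[
\pi(\lambda,\lambda')=\frac{\tr[G_\lambda G_{\lambda'}]}{D\,|\MC_1|^2}.
\]
This is a probability distribution, under which $m_1'$ is uniform and independent of $\lambda$. For $\pi(\lambda)>0$, set
\[
\mu_\lambda(u')=\sum_{m_1'}\pi(\lambda'|\lambda)\ \ind\bigl[x(\lambda')\in\mathcal B(m_1')\bigr].
\]
The measure $\mu_\lambda$ has total mass at most $1$. By Eq.~\eqref{eq:B}, it gives each question string mass at most $\Delta q^{-N}$, where $\Delta=2^{r(d_1+\delta)}$.

We average Eq.~\eqref{eq:CS} over the messages. Only the set $\mathcal L(\lambda,m_2)$ depends on $m_2$, so Eq.~\eqref{eq:L} applies. Together with Eq.~\eqref{eq:overlap}, this gives
\[
\tfrac12\le2^{r(\eta+h+d_2+5\delta)}\sum_\lambda\pi(\lambda)\sum_{u'}\mu_\lambda(u')\sum_{y,c}q^{-N}p(c|\lambda,y)\ \ind\bigl[\Omega_{x(\lambda)}(u',y,c)\ge r(\overline\Omega-\delta)\bigr].
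\]
For each fixed $\lambda$, the inner sums are exactly of the form treated in Prop.~\ref{prop:classical}. By that proposition and Markov's inequality, they are at most $\Delta^{1/3}\,2^{-\frac43r(\overline\Omega-\delta)}$. Taking logarithms, dividing by $r$ and letting $r\to\infty$, we find
\[
\tfrac43\overline\Omega\le h+\eta+d_2+\tfrac13d_1+7\delta .
\]
Since $\delta>0$ was arbitrary, Eq.~\eqref{eq:uncertainty} follows.
\end{proof}

\section{Senders with a separable marginal}\label{app:separable}
\begin{proof}[\textbf{Proof of Proposition~\ref{prop:separable}}]
Write $\rho_{A_1A_2}=\sum_jp_j\,\ket{\alpha_j}\bra{\alpha_j}\otimes\ket{\gamma_j}\bra{\gamma_j}$, and consider its purification $\sum_j\sqrt{p_j}\,\ket{\alpha_j}\ket{\gamma_j}\ket{j}_{R'}$. Every extension $\rho_{A_1A_2R}$ is obtained from this state by a quantum channel from $R'$ to $R$. Let $J$ be the outcome of measuring $R'$ in the basis $\{\ket j\}$. Since $M$ is independent of $R'$, data processing gives
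\begin{align*}
I(M;Z^nR)&\le H(Z^n|R')-H(Z^n|M,R')\\
&\le H(Z^n|J)-H(Z^n|U^n,V^n)\ \le\ \sum_{i=1}^nI(U_i,V_i;Z_i|J).
\end{align*}
The last two inequalities use that the output depends only on the inputs, through a memoryless channel. Given $J$, the senders hold a product state and independent messages, so $U_i$ and $V_i$ are independent. By Eq.~\eqref{eq:S}, each term in the sum is at most $S(\NC)$. The statement about capacities follows from Eq.~\eqref{eq:fano}.
\end{proof}

\end{document}
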